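\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tg}{\tilde g}
\newcommand{\tb}{\tilde\beta}
\newcommand{\ctr}{\mathbin{\lrcorner}}

\title{Macaulay inequalities for manifolds with boundary\\ and complexes with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

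\begin{abstract}
We strengthen the $g$-theorem of Novik and Swartz for manifolds with boundary. We drop orientability, add a Betti-number term to each Macaulay inequality, and show that the resulting statement is the first in a family that extends the Billera--Lee conditions from balls to manifolds. These results follow from a $g$-theorem for $(d-1)$-dimensional complexes with up to $d+1$ arbitrary singular vertices. We also prove a $g$-theorem for complexes with any number of isolated singularities, whose correction terms are topological invariants, and we merge the K\"uhnel-type bounds on individual Betti numbers into one inequality. For triangulated manifolds the results are unconditional in characteristics $0$ and $2$. In general they need the weak Lefschetz property of certain links.
\end{abstract}

\section{Introduction}

Our subject is the growth of the $g$-numbers of manifolds with boundary and, more generally, of complexes that are manifolds away from a singular set.

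The model is the $g$-theorem, by which the $g$-vector of a simplicial sphere is an $M$-vector. It is now known for all $\Z/2\Z$-homology spheres \cite{Adi,PP,APP,KX}. Murai and Nevo \cite{MNe}, refining \cite{NSgor}, proved an analog for connected orientable closed homology manifolds whose vertex links have the weak Lefschetz property (WLP). There the $g$-vector has to be corrected by Betti numbers. Murai \cite{Mu} proved that the corrected numbers are nonnegative without assuming orientability, and Murai and Novik \cite{MNo} found lower bounds for manifolds with boundary. Novik and Swartz \cite[Theorem 5.3]{NS} then extended the $M$-vector property to connected orientable manifolds with boundary. They did so by studying the completion of the manifold, a complex with one singular vertex.

Two recent papers are also close to this one. Adiprasito and Hakavuori \cite[Theorems D.4.2 and D.4.3]{AH} derive K\"uhnel-type bounds, with and without boundary, from Lefschetz properties of links. Grisales G\'omez, Murai and Novik \cite{GMN} find conditions on the $h$-vectors of balls that supplement the conditions of Billera and Lee \cite{BL}. The latter say that for a $(d-1)$-ball and every $k\ge0$, the numbers $h_r-h_{d+k-r}$ with $r\le (d+k-1)/2$ form an $M$-vector. For balls, the theorem of Novik and Swartz is the case $k=1$.

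We attach to every $(d-1)$-dimensional homology manifold with boundary $\Delta$, orientable or not, and to every $k\geq 1$, a corrected Billera--Lee vector $\tg^{[k]}$; see \eqref{eq:gk}. Under a WLP hypothesis, we prove that $\tg^{[k]}_r\ge0$ and
\begin{equation}\label{eq:intro}
\tg^{[k]}_{r+1}+\binom d{r+1}\tb_r(\Delta)+\binom d{r+1-k}\beta_{r+1-k}(\Delta,\partial\Delta)\ \le\ \big(\tg^{[k]}_r\big)^{\langle r\rangle}
\end{equation}
for $1\le r\le (d+k-1)/2$. For $k=1$ the WLP hypothesis is the one in \cite{NS}, and the theorem of Novik and Swartz is obtained by discarding the two Betti terms. The hypothesis always holds in characteristic $2$, and it holds in characteristic $0$ for triangulations of topological manifolds. It is not needed for $r\le2$. We have not been able to remove it in the remaining cases; see Problem~\ref{prob}.

The proof in \cite{NS} rests on a Gorenstein quotient of the Stanley--Reisner ring. We instead compute Koszul homology with respect to $d+1$ generic linear forms, using a \v Cech complex built from the stars of the nonsingular faces. The singular faces then enter only through cohomology groups, and nothing has to be assumed about their links. When there are no singular faces, this \v Cech complex is the partition complex of Adiprasito and Yashfe \cite{AY}, from whom we also take the idea of tensoring it with a Koszul complex. That cohomology produces socle elements goes back to \cite{NSsoc}, and that a few vertex links can be exempted from the WLP goes back to \cite{Sw}. Face rings of complexes with singularities were studied earlier in \cite{MNS,NSiso}.

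Section 2 collects background material. Section 3 proves a Macaulay inequality that allows an arbitrary singular subcomplex, Theorem~\ref{thm:general}. Section 4 evaluates its correction terms in two cases. Section 5 derives the $g$-theorems: Theorem~\ref{thm:few} for up to $d+1$ singular vertices, Theorem~\ref{thm:boundary} for manifolds with boundary, and Theorem~\ref{thm:isolated} for isolated singularities. Section 6 contains the K\"uhnel-type inequality, Theorem~\ref{thm:Kuhnel}.

\section{Preliminaries}

Our general reference is \cite{St}. We fix an infinite field $\F$ and take all homology and cohomology with coefficients in $\F$.

\subsection{Complexes and Betti numbers}

A simplicial complex $\Gamma$ on a finite set $V$ always contains the empty face, but we allow elements of $V$ that are not vertices. We write $\lk F$ and $\st F$ for the link and the closed star of a face $F$, $\Gamma_W$ for the subcomplex induced on $W\subseteq V$, and $\|\Gamma\|$ for the geometric realization.

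Homology spheres, balls and manifolds are taken over $\F$ and defined as in \cite[Section 2.1]{NS}. A manifold with boundary has nonempty boundary, and need not be connected or orientable. The \emph{completion} of such a manifold $\Delta$ is $\hat\Delta=\Delta\cup(v_0*\partial\Delta)$, where $v_0$ is a new vertex. The link in $\hat\Delta$ of each vertex of $\Delta$ is a homology sphere.

For a nonempty complex or space $Y$ with reduced Betti numbers $\tb_j(Y)$, put
\[
b_r(Y):=\sum_{j=1}^r(-1)^{r-j}\,\tb_{j-1}(Y).
\]
We define $b_r(\Delta,\partial\Delta)$ in the same way from the relative Betti numbers $\beta_j(\Delta,\partial\Delta)$. Both sums are zero for $r\le0$.

\subsection{Stanley--Reisner rings and $M$-vectors}

Let $A=\F[x_v\mid v\in V]$, let $\mm$ be its graded maximal ideal, and let $\F[\Gamma]$ be the Stanley--Reisner ring of $\Gamma$. If $\dim\Gamma=d-1$, the $h$-numbers and the numbers $g_r=h_r-h_{r-1}$ are determined by
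\begin{equation}\label{eq:Hilb}
\Hilb(\F[\Gamma];\lambda)=\frac{\sum_r h_r(\Gamma)\lambda^r}{(1-\lambda)^d}=\frac{\sum_r g_r(\Gamma)\lambda^r}{(1-\lambda)^{d+1}}.
\end{equation}
The numbers $h_r(\Delta,\partial\Delta)$ are defined in the same way from the kernel of $\F[\Delta]\to\F[\partial\Delta]$. They vanish for $r<0$.

If $a=\binom{a_r}r+\dots+\binom{a_j}j$ with $a_r>\dots>a_j\ge j\ge1$, set $a^{\langle r\rangle}=\binom{a_r+1}{r+1}+\dots+\binom{a_j+1}{j+1}$. Also set $0^{\langle r\rangle}=0$. A sequence of nonnegative integers $(1,u_1,u_2,\dots)$ is an \emph{$M$-vector} if $u_{r+1}\le u_r^{\langle r\rangle}$ for all $r\ge1$. By Macaulay's theorem \cite[Theorem II.2.2]{St}, these are the Hilbert functions of standard graded algebras.

\subsection{Lefschetz faces and Koszul homology}

For a complex $L$, let $\F(L)$ be the quotient of $\F[L]$ by a generic linear system of parameters, and let $\omega$ be a further generic linear form. As in \cite{NS}, a homology $(e-1)$-sphere $L$ has the \emph{WLP} if $\cdot\,\omega:\F(L)_{\lfloor e/2\rfloor}\to\F(L)_{\lfloor e/2\rfloor+1}$ is onto. In the rest of this section $\dim\Gamma=d-1$.

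\begin{definition}
A nonempty face $F$ of $\Gamma$ is \emph{$m$-Lefschetz} if $\lk F$ is Cohen--Macaulay of dimension $d-1-|F|$ and $\cdot\,\omega:\F(\lk F)_{r-1}\to\F(\lk F)_r$ is injective for all $r\le m$.
\end{definition}

The next theorem restates known results in this language.

\begin{theorem}\label{thm:known}
Suppose that $F\neq\emptyset$, that $\lk F$ is a homology sphere of dimension $d-1-|F|$, and that $2m\le d+1-|F|$. Then $F$ is $m$-Lefschetz in each of the following cases:
\begin{enumerate}
\item $\lk F$ has the WLP;
\item $\F$ has characteristic $2$;
\item $\F$ has characteristic $0$ and $\lk F$ is a $\Z/2\Z$-homology sphere;
\item $m\le2$.
\end{enumerate}
\end{theorem}

In case 1, surjectivity persists in all higher degrees, and Gorenstein duality turns it into the required injectivity. In characteristic $2$ every homology sphere has the WLP \cite{PP,APP,KX}, which gives case 2. Case 3 follows, since the WLP says that a matrix of integer polynomials in the coefficients of the linear forms has full rank, and a minor that is nonzero modulo $2$ is nonzero. Case 4 is trivial for $m=1$. For $m=2$ it is \cite[Remark 3.6]{NS} if $\lk F$ is a $2$-sphere. In higher dimensions it is \cite[Corollary 3.5(1)]{NS}, applied to $\lk F$ with one vertex deleted.

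Let $E=\F^{d+1}$ and fix generic functionals $p_v\in E^*$ for $v\in V$. They define a map $\theta:E\to A_1$ by $\theta(e)=\sum_vp_v(e)x_v$. Let $\Theta=(\theta_1,\dots,\theta_{d+1})$ be the image of the standard basis, and let $\Theta'=(\theta_1,\dots,\theta_d)$. For a bounded cochain complex $M^\bullet$ of graded $A$-modules, consider the double complex $\bigwedge^iE\otimes M^p$ with Koszul differential
\[
\xi\otimes y\ \longmapsto\ \sum_{v\in V}(p_v\ctr\xi)\otimes x_vy,
\]
where $\ctr$ denotes contraction. We place $\bigwedge^iE\otimes M^p$ in homological degree $i-p$, give $E$ internal degree $1$, and write $\HH_j(M^\bullet)$ for the homology of the total complex. This is a graded $A$-module annihilated by $\Theta$. Quasi-isomorphisms induce isomorphisms on $\HH_j$, and short exact sequences induce long exact sequences.

A module is regarded as a complex concentrated in degree $p=0$. Thus $\HH_0(\F[\Gamma])=\F[\Gamma]/\Theta\F[\Gamma]$, and \eqref{eq:Hilb} gives
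\begin{equation}\label{eq:Euler}
g_r(\Gamma)=\sum_{j\ge0}(-1)^j\dim\HH_j(\F[\Gamma])_r .
\end{equation}

\begin{lemma}\label{lem:star}
Suppose that $\lk F$ is Cohen--Macaulay of dimension $d-1-|F|$, and let $R=\F[\st F]$. Then $R/\Theta'R\cong\F(\lk F)$, $\HH_j(R)=0$ for $j\ge2$, and there is a natural isomorphism
\[
\HH_1(R)_r\cong\ker\big[\cdot\,\theta_{d+1}:(R/\Theta'R)_{r-1}\to(R/\Theta'R)_r\big].
\]
If $F$ is $m$-Lefschetz, then $\HH_1(R)_r=0$ for $r\le m$.
\end{lemma}

\begin{proof}
The ring $R=\F[\lk F][x_v\mid v\in F]$ is Cohen--Macaulay of Krull dimension $d$, so $\Theta'$ is a regular sequence on it. Hence $\HH_j(R)$ is the Koszul homology of the single form $\theta_{d+1}$ on $R/\Theta'R$. Use $|F|$ of the forms in $\Theta'$ to eliminate the variables $x_v$ with $v\in F$. The remaining forms become a generic linear system of parameters for $\F[\lk F]$, and $\theta_{d+1}$ becomes a generic linear form.
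\end{proof}

\section{A Macaulay inequality for complexes with singularities}

In this section $\Gamma$ is any $(d-1)$-dimensional complex and $\Sigma$ is a proper subcomplex, which should be thought of as containing the singular faces. Let $F_1,\dots,F_q$ be the minimal faces of $\Gamma$ that are not in $\Sigma$. For $J\subseteq[q]$ put $F_J=\bigcup_{i\in J}F_i$, and define
\[
C^p:=\bigoplus_{|J|=p,\ F_J\in\Gamma}\F[\st F_J]\qquad(p\ge0).
\]
The restriction maps, taken with the usual alternating signs, make $C=C^\bullet$ a complex of $A$-modules with $C^0=\F[\Gamma]$. We set
\[
N:=\HH_0(C),\qquad c_r(\Gamma,\Sigma):=\sum_{j\ge0}(-1)^j\dim\HH_j(C)_r,\qquad \tg_r:=g_r(\Gamma)-c_r(\Gamma,\Sigma).
\]
The modules $\HH_j(C)$ with $j<0$ need not vanish, and they are not included in this sum.

\begin{theorem}\label{thm:general}
Suppose that $\lk F_i$ is Cohen--Macaulay of dimension $d-1-|F_i|$ for every $i$, and that
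\begin{equation}\label{eq:L}
\HH_1(C^1)_r\to\HH_1(C^2)_r\quad\text{is injective for all }r\le m.
\end{equation}
(By Lemma~\ref{lem:star}, both assumptions hold if every $F_i$ is $m$-Lefschetz.) Then
\begin{enumerate}
\item $(\tg_0,\dots,\tg_m)$ is an $M$-vector, and
\item $\tg_{r+1}+\dim(N/\mm N)_{r+1}\le\tg_r^{\langle r\rangle}$ for $1\le r\le m$.
\end{enumerate}
\end{theorem}

The proof compares $C$ with its first term.

\begin{lemma}\label{lem:compare}
Under the assumptions of Theorem~\ref{thm:general}, let $\phi_j:\HH_j(C)\to\HH_j(\F[\Gamma])$ be induced by the projection $C\to C^0$. Then $\phi_j$ is bijective for $j\ge2$, and $\phi_1$ is injective. In internal degrees $r\le m$, the map $\phi_1$ is bijective and $\phi_0$ is injective.
\end{lemma}

\begin{proof}
Let $P=C^{\ge1}$ be the kernel of the projection. There is a spectral sequence that converges to $\HH_{i-p}(P)$ and whose first page consists of the modules $\HH_i(C^p)$ with $p\ge1$. If $J\ne\emptyset$ and $F_J\in\Gamma$, then $\lk F_J$ is a link in one of the complexes $\lk F_1,\dots,\lk F_q$. It is therefore Cohen--Macaulay of dimension $d-1-|F_J|$. By Lemma~\ref{lem:star}, the first page vanishes for $i\ge2$.

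It follows that $\HH_j(P)=0$ for $j\ge1$, and that only the position $(i,p)=(1,1)$ contributes to $\HH_0(P)$. On the second page, this position holds the kernel of $\HH_1(C^1)\to\HH_1(C^2)$. So $\HH_0(P)_r=0$ for $r\le m$ by \eqref{eq:L}. All the claims now follow from the exact sequences
\[
\HH_j(P)\longrightarrow\HH_j(C)\stackrel{\phi_j}\longrightarrow\HH_j(\F[\Gamma])\longrightarrow\HH_{j-1}(P).\qedhere
\]
\end{proof}

We also need the multigraded structure of $C$. For $G\in\Gamma$ define the simplicial complex
\[
\NN_G:=\{J\subseteq[q]\mid G\cup F_J\in\Gamma\}.
\]
Then $C$ has a basis consisting of the pairs $(J,\mu)$, where $\mu$ is a monomial with $\supp\mu\in\Gamma$ and $J\in\NN_{\supp\mu}$. The pairs with a fixed $\mu$ span the reduced cochain complex of $\NN_{\supp\mu}$, with the $(p-1)$-cochains lying in $C^p$. The pairs with $\supp\mu\notin\Sigma$ span a subcomplex of $A$-modules. Let $\overline C$ be the quotient of $C$ by this subcomplex.

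\begin{lemma}\label{lem:bar}
For all $j$, $\HH_j(C)\cong\HH_j(\overline C)$ as graded $A$-modules. Moreover, $\HH_j(C)_0=0$ for $j\ge0$.
\end{lemma}

\begin{proof}
A face $G\notin\Sigma$ contains some $F_i$, and then $\NN_G$ is a cone with apex $i$. So the kernel of $C\to\overline C$ is acyclic. Next, $\HH_j(C)_0=\tilde H^{-j-1}(\NN_\emptyset)$. This vanishes for $j\ge0$ because $\NN_\emptyset$ has $q\geq 1$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $B=\F[\Gamma]/\Theta\F[\Gamma]$. By \eqref{eq:Euler} and Lemma~\ref{lem:compare}, for every $r$,
\begin{equation}\label{eq:defect}
\tg_r=\dim B_r-\dim N_r-\dim(\operatorname{coker}\phi_1)_r\ \le\ \dim B_r-\dim N_r.
\end{equation}
The image of the $A$-linear map $\phi_0:N\to B$ is an ideal of $B$, and it is proper since $N_0=0$. In degrees $r\le m$, the cokernel in \eqref{eq:defect} vanishes and $\phi_0$ is injective. Hence $\tg_r=\dim\big(B/\phi_0(N)\big)_r$ for $r\le m$, which proves part 1.

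Now fix $1\le r\le m$. Let $N'$ be the submodule of $N$ generated by its elements of degree at most $r$, and let $B'=B/\phi_0(N')$. Then $\dim B'_r=\tg_r$ and $N'_{r+1}=(\mm N)_{r+1}$. Using \eqref{eq:defect} in degree $r+1$, we get
\[
\dim B'_{r+1}\ \ge\ \dim B_{r+1}-\dim(\mm N)_{r+1}\ \ge\ \tg_{r+1}+\dim(N/\mm N)_{r+1}.
\]
Macaulay's theorem applied to $B'$ gives part 2.
\end{proof}

\section{The correction terms}

To use Theorem~\ref{thm:general} we have to know $c_r(\Gamma,\Sigma)$. We compute it when $\Sigma$ is induced on few vertices and when $\Sigma$ has no edges. Neither computation needs a Lefschetz or Cohen--Macaulay hypothesis.

\begin{theorem}\label{thm:c-few}
Let the vertex set of a $(d-1)$-dimensional complex $\Gamma$ be the disjoint union of $T$ and $U\ne\emptyset$, where $|T|\le d+1$. Let $\Sigma=\Gamma_T$. Then $\mm N=0$ and
\[
\dim\HH_j(C)_r=\sum_{I\subseteq T}\binom{d+1-|T|}{r-|I|}\,\tb_{r-j-1}(\Gamma_{U\cup I})\qquad\text{for all }j,r.
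\]
\end{theorem}

\begin{proof}
Adding non-vertices to $V$ does not affect $\HH_j(C)$, as their variables act by zero. So we may enlarge $T$ by non-vertices to a set $T'\subseteq V$ of size $d+1$. The functionals $p_t$, $t\in T'$, form a basis of $E^*$. Let $(e_t)$ be the dual basis. Then $\theta(e_t)$ equals $x_t$ plus a combination of the variables $x_v$ with $v\notin T'$. These variables annihilate $\overline C$, and together with $\Theta$ they span $A_1$. By Lemma~\ref{lem:bar}, $\mm N=0$.

We also see that $\HH_j(\overline C)$ is the Koszul homology of $\overline C$ with respect to the variables $x_t$, $t\in T'$. The total complex is thus $\Z^{T'}$-graded, and we can argue as in the proof of Hochster's formula. Multiplication by $x_t$ maps each multigraded component of $\overline C$ of positive $x_t$-degree isomorphically onto the next one. So in a multidegree whose $t$-th coordinate is at least $2$, the total complex is the mapping cone of an isomorphism, and it is acyclic.

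The other multidegrees correspond to subsets $I\subseteq T'$. The faces $F_1,\dots,F_q$ are the vertices in $U$. Hence the component of multidegree $I$ has the basis
\[
e_{I\setminus G}\otimes(J,x_G),\qquad G\subseteq I,\quad J\subseteq U,\quad G\cup J\in\Gamma,
\]
where $e_{I\setminus G}=\bigwedge_{t\in I\setminus G}e_t$ and $x_G=\prod_{t\in G}x_t$. This element has homological degree $|I|-|G\cup J|$. The differential adds a vertex to $G$ or to $J$, with the signs of a tensor product of two simplicial cochain complexes. So, up to the signs of the basis elements, the component is the reduced cochain complex of $\Gamma_{U\cup I}$. Therefore
\[
\HH_j(C)_r\cong\bigoplus_{I\subseteq T',\ |I|=r}\tilde H^{r-j-1}(\Gamma_{U\cup I}).
\]
Since $\Gamma_{U\cup I}$ depends only on $I\cap T$, the formula follows.
\end{proof}

Next let $\Gamma$ be pure with $d\ge2$, and let $T$ be any set of vertices. Put $X=\|\Gamma\|$ and $X^\circ=X\setminus T$. For $t\in T$ let $O_t\subseteq X^\circ$ be the open star of $t$ with the point $t$ removed. It is homotopy equivalent to $\lk t$. Let $E_t=\ker p_t$, and let $\rho_r$ be the rank of the map
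\begin{equation}\label{eq:gamma}
\begin{aligned}
{\textstyle\bigwedge^r}E\otimes\tilde H^{r-1}(X^\circ)&\longrightarrow\bigoplus_{t\in T}{\textstyle\bigwedge^{r-1}}E_t\otimes\tilde H^{r-1}(O_t),\\
\xi\otimes\alpha&\longmapsto\big((p_t\ctr\xi)\otimes\alpha|_{O_t}\big)_{t\in T}.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:c-isolated}
Let $\Sigma$ consist of the empty face and the vertices in $T$. Then for $r\ge1$,
\begin{equation}\label{eq:c-isolated}
c_r(\Gamma,\Sigma)=\binom{d+1}rb_r(X^\circ)+\binom d{r-1}\sum_{t\in T}b_{r-1}(\lk t)-\rho_r .
\end{equation}
This number depends only on the homeomorphism type of the pair $(X,T)$.
\end{theorem}

\begin{proof}
The open stars of $F_1,\dots,F_q$ cover $X^\circ$, and the nerve of this cover is $\NN_\emptyset$. Their intersections with $O_t$ are the open stars of the faces $F_i\cup\{t\}$, and the nerve of this cover of $O_t$ is $\NN_{\{t\}}$. In both covers every nonempty intersection is an open star, hence contractible. The nerve theorem therefore identifies the restriction $\tilde H^*(\NN_\emptyset)\to\tilde H^*(\NN_{\{t\}})$ with $\tilde H^*(X^\circ)\to\tilde H^*(O_t)$.

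Let $D$ be the part of $\overline C$ of positive internal degree. The quotient $\overline C/D$ is the cochain complex of $\NN_\emptyset$, with $\mm$ acting by zero. So
\[
\HH_j(\overline C/D)_r={\textstyle\bigwedge^r}E\otimes\tilde H^{r-j-1}(X^\circ).
\]
The complex $D$ is the direct sum over $t\in T$ of $x_t\F[x_t]$ tensored with the cochain complex of $\NN_{\{t\}}$. In degree $r$ the Koszul complex of $x_t\F[x_t]$ is
\[
{\textstyle\bigwedge^{r-1}}E\otimes x_t\longrightarrow{\textstyle\bigwedge^{r-2}}E\otimes x_t^2\longrightarrow\cdots\longrightarrow{\textstyle\bigwedge^0}E\otimes x_t^r,
\]
and its differential is contraction with $p_t\ne0$. Its only homology is $\bigwedge^{r-1}E_t$, at the left end. Hence
\[
\HH_j(D)_r=\bigoplus_{t\in T}{\textstyle\bigwedge^{r-1}}E_t\otimes\tilde H^{r-j-2}(O_t).
\]
Multiplication by $x_t$ restricts a cochain on $\NN_\emptyset$ to $\NN_{\{t\}}$. So the connecting map $\HH_0(\overline C/D)_r\to\HH_{-1}(D)_r$ is \eqref{eq:gamma}, up to sign. Cut the long exact sequence off at the image of this map and take the alternating sum of dimensions. By Lemma~\ref{lem:bar}, the result is \eqref{eq:c-isolated}.

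Finally, excision identifies $\tilde H^j(O_t)$ with $H^{j+1}(X,X\setminus t)$. It identifies the restriction maps with the components of the connecting map
\[
\tilde H^j(X^\circ)\to H^{j+1}(X,X^\circ)=\bigoplus_{t\in T}H^{j+1}(X,X\setminus t).
\]
These data depend only on $(X,T)$. Since the $p_t$ are generic, so does $\rho_r$.
\end{proof}

\begin{remark}\label{rem:homisol}
Suppose that the image $W$ of $\tilde H^{r-1}(X^\circ)$ in $\bigoplus_t\tilde H^{r-1}(O_t)$ is a direct sum of subspaces of the summands. This holds if $|T|=1$, and more generally for the homologically isolated singularities of \cite{NSiso}. Then $\rho_r=\binom d{r-1}\dim W$. The long exact sequence of $(X,X^\circ)$ gives $\dim W=b_r(X^\circ)-b_r(X)+\sum_tb_{r-1}(\lk t)$. So in this case
\[
c_r(\Gamma,\Sigma)=\binom drb_r(X^\circ)+\binom d{r-1}b_r(X),
\]
which is the correction term found in \cite{NS} for one singular vertex.
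\end{remark}

\section{Applications: $g$-theorems}

We now combine the results of the last two sections. In our first $g$-theorem nothing is assumed about the faces contained in $T$, and $\Gamma$ need not even be pure.

\begin{theorem}\label{thm:few}
Let the vertex set of a $(d-1)$-dimensional complex $\Gamma$ be the disjoint union of $T$ and $U\ne\emptyset$. Assume that $|T|\le d+1$ and that every vertex in $U$ is $m$-Lefschetz. Define
\begin{align*}
\tg_r&:=g_r(\Gamma)-\sum_{I\subseteq T}\binom{d+1-|T|}{r-|I|}b_r(\Gamma_{U\cup I}),\\
s_r&:=\sum_{I\subseteq T}\binom{d+1-|T|}{r-|I|}\tb_{r-1}(\Gamma_{U\cup I}).
\end{align*}
Then $(\tg_0,\dots,\tg_m)$ is an $M$-vector, and $\tg_{r+1}+s_{r+1}\le\tg_r^{\langle r\rangle}$ for $1\le r\le m$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:general} with $\Sigma=\Gamma_T$. By Theorem~\ref{thm:c-few}, the two definitions of $\tg_r$ agree and $\dim(N/\mm N)_r=\dim N_r=s_r$.
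\end{proof}

In characteristic $2$, Theorem~\ref{thm:known} allows $m=\lfloor d/2\rfloor$ whenever the links of the vertices in $U$ are homology $(d-2)$-spheres. For $T=\emptyset$ we obtain the $\tg$-vector of \cite{MNe}, now without orientability.

We turn to manifolds with boundary. Let $\Delta$ be a $(d-1)$-dimensional homology manifold with boundary, $d\geq 2$. For $k\ge1$ define
\begin{equation}\label{eq:gk}
\begin{aligned}
\tg^{[k]}_r&:=h_r(\Delta)-h_{r-k}(\Delta,\partial\Delta)-\binom drb_r(\Delta)-\binom d{r-k}b_{r-k+1}(\Delta,\partial\Delta),\\
s^{[k]}_r&:=\binom dr\tb_{r-1}(\Delta)+\binom d{r-k}\beta_{r-k}(\Delta,\partial\Delta).
\end{aligned}
\end{equation}
If $\Delta$ is a ball and $r\le(d+k-1)/2$, then the Betti terms vanish and $h_{r-k}(\Delta,\partial\Delta)=h_{d+k-r}(\Delta)$. So $\tg^{[k]}$ is the $k$-th Billera--Lee vector.

Billera and Lee \cite{BL} obtain that vector from the boundary of the $k$-fold cone over the ball, and we use the same construction. Let $T=\{y_1,\dots,y_k\}$ be a set of new vertices, and let $\overline T$ be the full simplex on $T$. Set
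\[
\hat\Delta_k:=(\Delta*\partial\overline T)\cup(\partial\Delta*\overline T).
\]
This complex has dimension $d+k-2$, and $\hat\Delta_1=\hat\Delta$. For a general manifold it is singular along the whole simplex $\overline T$.

The link in $\hat\Delta_k$ of a vertex $v$ of $\Delta$ is a homology $(d+k-3)$-sphere. For an interior vertex it is $\lk_\Delta v*\partial\overline T$. For a boundary vertex and $k\ge2$, it is the one-point suspension at $y_{k-1}$ of the link of $v$ in $\hat\Delta_{k-1}$, so it triangulates the suspension of that link.

\begin{theorem}\label{thm:boundary}
Let $\Delta$ be a $(d-1)$-dimensional $\F$-homology manifold with boundary. Let $k\ge1$ and $1\le m\le(d+k-1)/2$. Assume one of the following:
\begin{enumerate}
\item the link in $\hat\Delta_k$ of every vertex of $\Delta$ has the WLP;
\item $\F$ has characteristic $2$;
\item $\F$ has characteristic $0$ and $\Delta$ is a $\Z/2\Z$-homology manifold with boundary;
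\item $m\le2$.
\end{enumerate}
Then $\big(\tg^{[k]}_0,\dots,\tg^{[k]}_m\big)$ is an $M$-vector, and
\[
\tg^{[k]}_{r+1}+s^{[k]}_{r+1}\ \le\ \big(\tg^{[k]}_r\big)^{\langle r\rangle}\qquad\text{for }1\le r\le m.
\]
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:few} to $\Gamma=\hat\Delta_k$, with $d+k-1$ in place of $d$ and with $U$ the vertex set of $\Delta$. By Theorem~\ref{thm:known}, all vertices in $U$ are $m$-Lefschetz. It remains to identify $\tg_r$ and $s_r$.

The complex $\Gamma$ is obtained from $\Delta*\overline T$ by removing the faces $F\cup T$ with $F\in\Delta\setminus\partial\Delta$. Comparing Hilbert series gives $g_r(\Gamma)=h_r(\Delta)-h_{r-k}(\Delta,\partial\Delta)$.

The binomial coefficient attached to $I\subseteq T$ is $\binom d{r-|I|}$. For $I=\emptyset$ we have $\Gamma_{U\cup I}=\Delta$. For $\emptyset\ne I\ne T$, the complex $\Gamma_{U\cup I}$ is the join of $\Delta$ with a simplex, so it is acyclic. For $I=T$ we get $\Gamma$ itself. Since $\partial\Delta*\overline T$ is contractible,
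\[
\tilde H_j(\Gamma)\cong H_j(\Delta*\partial\overline T,\ \partial\Delta*\partial\overline T)\cong H_{j-k+1}(\Delta,\partial\Delta).
\]
Hence $\tg_r=\tg^{[k]}_r$ and $s_r=s^{[k]}_r$.
\end{proof}

\begin{remark}\label{rem:compare}
Let $\Delta$ be connected and orientable. By Poincar\'e--Lefschetz duality, $\tg_r:=\tg^{[1]}_r$ is the number $\tg_r(\hat\Delta)$ of \cite{NS}. The formula of \cite[Theorem 4.1]{NS} for $h''(\hat\Delta)$ shows that for $1\le r<d$,
\begin{equation}\label{eq:g''}
\begin{aligned}
g''_r&:=h''_r(\hat\Delta)-h''_{r-1}(\hat\Delta)\\
&\phantom{:}=\tg_r+\binom{d-1}{r-1}\tb_{r-1}(\Delta)+\binom{d-1}{r-2}\beta_{r-1}(\Delta,\partial\Delta).
\end{aligned}
\end{equation}
The Macaulay inequalities of \cite[Theorem 5.3 and Remark 5.2]{NS} are
\[
\tg_{r+1}\le\tg_r^{\langle r\rangle}\qquad\text{and}\qquad\tg_{r+1}+s^{[1]}_{r+1}\le(g''_r)^{\langle r\rangle}.
\]
Theorem~\ref{thm:boundary} bounds the larger of the two left-hand sides by the smaller of the two right-hand sides. For instance, let $d=6$ and $\tb_2(\Delta)=1$, $\tb_3(\Delta)=0$. Then $s^{[1]}_3=20$, so the theorem with $m=3$ forces $\tg_2\ge10$. The two earlier inequalities allow $\tg_2=0$ as soon as $\tb_1(\Delta)\ge2$.

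The conditions with $k\ge2$ carry further information, as one already sees for balls. With $d=9$, the vector $h=(1,4,4,4,5,5,4,3,3,0)$ is an $M$-vector and satisfies the Billera--Lee conditions for $k=0,1$. For $k=2$ it gives $(1,4,4,1,2,1)$, which is not an $M$-vector.
\end{remark}

\begin{example}
K\"uhnel's $(d-1)$-dimensional handle \cite{Ku} has $2d-1$ vertices and $\tb_1=1$. So $\tg^{[k]}_1=d-1$ and $s^{[k]}_2\ge\binom d2=(d-1)^{\langle1\rangle}$. For $d\ge4$ and every $k$, it attains equality in Theorem~\ref{thm:boundary} at $r=1$.
\end{example}

Our last $g$-theorem puts no bound on the number of singular vertices. A pure complex $\Gamma$ of dimension $d-1\ge2$ has \emph{isolated singularities} if all its edge links are homology spheres. A vertex is \emph{singular} if its link is not a homology sphere. The set $T$ of singular vertices is determined by the local homology of $X=\|\Gamma\|$. Thus the right-hand side of \eqref{eq:c-isolated} is a topological invariant of $X$. We denote it by $c_r(X)$, and put $c_0(X)=0$.

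\begin{theorem}\label{thm:isolated}
Let $\Gamma$ be a $(d-1)$-dimensional complex with isolated singularities, and let $\tg_r=g_r(\Gamma)-c_r(\|\Gamma\|)$. Assume that the WLP holds for the links of the nonsingular vertices and of the edges that join two singular vertices. (This is automatic in characteristic $2$.)
\begin{enumerate}
\item The vector $(\tg_0,\dots,\tg_{\lfloor(d-1)/2\rfloor})$ is an $M$-vector.
\item If $d=2m$, then $\tg_m\le\tg_{m-1}^{\langle m-1\rangle}$. If in addition no face contains more than $m$ singular vertices, then $(\tg_0,\dots,\tg_m)$ is an $M$-vector.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sigma$ be as in Theorem~\ref{thm:c-isolated}. The faces $F_i$ are the nonsingular vertices and the edges that join two singular vertices. All of them are $\lfloor(d-1)/2\rfloor$-Lefschetz by Theorem~\ref{thm:known}. So Theorem~\ref{thm:general} gives part 1 and the inequality in part 2.

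For the last claim we verify \eqref{eq:L} in degree $m=d/2$. Let $(u_i)$ lie in the kernel. By Lemma~\ref{lem:star}, we may view $u_i$ as an element of degree $m-1$ of $Q_i=\F[\st F_i]/(\Theta')$. If $F_i$ is a vertex, then it is $m$-Lefschetz, so $u_i=0$.

Suppose that $F_i$ is an edge. Then $Q_i\cong\F(\lk F_i)$ is Gorenstein of socle degree $2m-2$. Its component of degree $m-1$ is spanned by the squarefree monomials $x_G$ with $G\in\lk F_i$ and $|G|=m-1$ \cite[Lemma III.2.4]{St}. The face $F_i\cup G$ has $m+1$ vertices, so $G$ contains a nonsingular vertex $v$. The component of $(u_i)$ at $v$ is zero. The kernel condition then says that $u_i$ restricts to zero in $\F[\st(F_i\cup\{v\})]/(\Theta')$. Multiplication by $x_v$ on $Q_i$ factors through this restriction, so $x_Gu_i=0$. Thus $u_i$ annihilates $(Q_i)_{m-1}$, and $u_i=0$ by Gorenstein duality.
\end{proof}

The extra hypothesis in part 2 cannot be dropped.

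\begin{example}
Let $\F$ have characteristic $2$. Consider the classical $8$-vertex pseudomanifold $\Gamma$ (see \cite{DN}) on $\Z/7\Z\cup\{\infty\}$ whose facets are the sets $\{\infty,i,i+1,i+3\}$, $\{\infty,i,i+2,i+3\}$, and their complements. These form two disjoint Steiner quadruple systems. So every edge link is a hexagon, and every vertex link is a connected surface with $7$ vertices, $21$ edges and $14$ triangles. In particular, every vertex link has $\tb_1=2$.

The space $X^\circ$ is the interior of a compact connected $3$-manifold bounded by these eight surfaces. Poincar\'e--Lefschetz duality gives $\tb_1(X^\circ)\ge8$. For $r=2$ the target of \eqref{eq:gamma} has dimension $8\cdot4\cdot2=64$, so $c_2(X)\ge80-64=16$. As $g_2(\Gamma)=6$, we get $\tg_2<0$. Stellar subdivision of all facets changes neither $g_2$ nor $X$, and it leaves at most three singular vertices in each face. Hence for $d=4$ the bound $m$ in part 2 cannot be raised to $m+1$.
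\end{example}

\section{Applications: a K\"uhnel-type bound}

Let $\Delta$ have $n$ vertices. In our notation, \cite[Theorem 6.1]{NS} says that if $\Delta$ is connected and orientable and the WLP hypothesis holds, then $s^{[1]}_r\le\binom{n-d+r-1}r$ for $r\le d/2$. See \cite{Mu} and \cite[Theorems D.4.2 and D.4.3]{AH} for related bounds. Theorem~\ref{thm:boundary} shows that even the sum of the corresponding ratios is at most $1$.

\begin{theorem}\label{thm:Kuhnel}
Let $\Delta$ and $m$ satisfy the assumptions of Theorem~\ref{thm:boundary} with $k=1$, and let $\Delta$ have $n>d$ vertices. Then
\begin{equation}\label{eq:LYM}
\sum_{r=1}^m\frac{\binom dr\tb_{r-1}(\Delta)+\binom d{r-1}\beta_{r-1}(\Delta,\partial\Delta)}{\binom{n-d+r-1}r}\ \le\ 1.
\end{equation}
If $d=2m+1$ and $\Delta$ is connected and orientable, then \eqref{eq:LYM} remains true with $\binom{2m+1}m\tb_m(\Delta)\big/\binom{n-m-1}{m+1}$ added to its left-hand side.
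\end{theorem}

\begin{proof}
We omit the superscript $[1]$. Put $e=n-d$, and let $M_r=\binom{e+r-1}r$ be the number of monomials of degree $r$ in $e$ variables. We use the standard estimate
\begin{equation}\label{eq:normalized}
a^{\langle r\rangle}/M_{r+1}\le a/M_r\qquad\text{for }0\le a\le M_r.
\end{equation}
To see it, take an order ideal of monomials in $z_1,\dots,z_e$ with $a$ members of degree $r$ and $a^{\langle r\rangle}$ members of degree $r+1$. Give each pair of members $(\mu,z_i\mu)$ with $\deg\mu=r$ a weight equal to the exponent of $z_i$ in $z_i\mu$. The total weight equals $(r+1)a^{\langle r\rangle}$ and is at most $(r+e)a$.

By definition $\tg_1+s_1=n-d=M_1$. Theorem~\ref{thm:boundary}, \eqref{eq:normalized} and induction on $r$ show that $0\le\tg_r\le M_r$ and
\[
\frac{\tg_{r+1}+s_{r+1}}{M_{r+1}}\le\frac{\tg_r}{M_r}\qquad\text{for }1\le r\le m.
\]
Adding these inequalities for $r<m$ gives $\sum_{r=1}^ms_r/M_r\le1-\tg_m/M_m$. This proves \eqref{eq:LYM}.

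The inequality for $r=m$ lets us add $(\tg_{m+1}+s_{m+1})/M_{m+1}$ to the left-hand side of \eqref{eq:LYM}. Let $d=2m+1$, with $\Delta$ connected and orientable. Then $\beta_m(\Delta,\partial\Delta)=\tb_m(\Delta)$, and $g''_{m+1}=0$ because $h''(\hat\Delta)$ is symmetric \cite[Corollary 3.4]{NS}. So \eqref{eq:g''} gives $\tg_{m+1}=-\binom{2m+1}m\tb_m(\Delta)$, while $s_{m+1}=2\binom{2m+1}m\tb_m(\Delta)$. Since $M_{m+1}=\binom{n-m-1}{m+1}$, the second claim follows.
\end{proof}

The second statement has the same form as \cite[Theorem 6.4]{NS}, with strictly larger coefficients on all the Betti numbers occurring there except the middle one. That theorem, however, needs no Lefschetz hypothesis.

We end with the question that our method leaves open.

\begin{problem}\label{prob}
Does the conclusion of Theorem~\ref{thm:boundary} hold for $m\ge3$ over every field, with no assumption on the links? In particular, does it hold for triangulated topological manifolds with Betti numbers taken in odd characteristic?
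\end{problem}

One cannot answer the first question by proving the WLP for all homology spheres. Adiprasito and Hakavuori \cite[Appendix B]{AH} place the complete $3$-skeleton on nine vertices in a rational homology $6$-sphere. The face ring of such a sphere modulo eight linear forms is nonzero in degree $4$, so the WLP fails.

\end{document}
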